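\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}

\title{The unitary higher order equations\\ for a charged scalar field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A massive scalar field obeying $f(-\Box)\varphi=0$ is minimally coupled to the electromagnetic field. The function $f$ need not be a polynomial, and is subject only to an analyticity and growth condition. It is proved that the effective action of the photon is reflection positive if and only if $f$ is an entire function of Laguerre--P\'olya type with negative zeros. When $f$ is power behaved, it must be a polynomial with real masses. Equivalence to a set of ordinary second order theories is therefore necessary for unitarity, as well as sufficient. Complex masses and fractional powers are excluded, while real ghosts are allowed. The allowed polynomial theories are closed under renormalization once one auxiliary field is added.
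\end{abstract}

\section{Introduction}

In ref.\cite{bor}, Bollini, Oxman and Rocca studied the equations
\[
\left(\Box'^{\,n}-m^{2n}\right)\varphi=0, \tag{1}
\]
where $\Box'$ is the gauge covariant d'Alembertian. By factorizing the functional determinant they reduced (1) to $n$ second order theories, with squared masses $m^2e^{2\pi is/n}$, and they concluded that it is unitary and renormalizable. Their unitarity argument gives half advanced and half retarded propagators to the additional modes. Anselmi \cite{ans} has since shown, for real masses, that such propagators violate the optical theorem in loops. This leaves the question of which higher order equations are unitary under ordinary quantization.

We answer it for the general equation
\[
f(-\Box')\,\varphi=0 . \tag{2}
\]
We work in Euclidean space $\mathbb R^d$, $d\ge3$, with coordinates $(t,x_1,\dots,x_{d-1})$, and we absorb the charge in $A$. Integration over $\varphi$ gives
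\[
Z[A]=\frac{\det f(\Delta_0)}{\det f(\Delta_A)},\qquad \Delta_A=-(\partial-iA)^2 . \tag{3}
\]
Our assumption is that $f=e^L$, where $L(0)=0$, $L$ is real on $[0,\infty)$, and $L$ is holomorphic near a closed sector $\Sigma$ on which
\[
|L(z)|\le C(1+|z|)^\gamma,\qquad \Sigma=\{z:\ |\arg(z+\delta)|\le\vartheta\}. \tag{4}
\]
Here $\gamma<2$, and $\delta>0$ and $0<\vartheta<\pi/2$ may be as small as we like. This covers every real polynomial or rational function which is finite and positive on $[0,\infty)$, all real powers of such functions, and many nonlocal form factors.

Let $\theta$ be the reflection $t\to-t$. We call eq.(2) \emph{unitary} if
\[
\sum_{i,j}\bar\xi_i\,\xi_j\,Z[\theta A_i+A_j]\ge0 \tag{5}
\]
for all finite sets of complex numbers $\xi_i$ and of smooth real fields $A_i$ with compact support in $t>0$. This is the Osterwalder--Schrader condition \cite{os} for the states created by the electromagnetic current. Nothing is required of the propagator of $\varphi$, which is not gauge invariant.

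\medskip\noindent\textbf{Theorem.} \emph{Under assumption (4), eq.(2) is unitary if and only if
\[
f(z)=e^{\alpha z}\prod_s\Bigl(1+\frac z{\mu_s}\Bigr)e^{-z/\mu_s},\qquad
\alpha\in\mathbb R,\quad \mu_s>0,\quad \sum_s\mu_s^{-2}<\infty . \tag{6}
\]
The product may be finite or infinite, and the $\mu_s$ may be repeated. If moreover $|L(x)|\le C\log(2+x)$ for $x\ge0$, then eq.(2) is unitary if and only if $f$ is a polynomial whose zeros are all real and negative.}
\medskip

Sufficiency comes from the factorization used in ref.\cite{bor}. The new part is the converse.

The closest classification is that of Arici et al.\ \cite{arici}, who proved that a free rational propagator is reflection positive only if its poles are real and simple, with nonnegative residues (for fermions see ref.\cite{hs}). They left interacting fields open, and their criterion differs from (6) in both directions (\S8). Other work keeps higher derivatives by changing the rules, through nonanalytic amplitudes \cite{abcm} or a generalized Born rule \cite{bt}.

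Fractional powers were gauged in ref.\cite{cmt}. Liao \cite{liao} found that this model has singular amplitudes with external charged states, although its two- and three-point gauge boson functions are just multiples of the usual ones. It is also known that positivity forbids a noninteger number of fields \cite{mz,br}. Le Jan \cite{lejan} has recently proved this for the occupation field of the Brownian loop soup in a planar strip. In our language those results concern powers of one Klein--Gordon operator, probed by scalar or higher spin composite fields. Here $f$ is arbitrary and the only probe is $A$.

In \S2 and \S3 we define the determinant and prove three lemmas. Sufficiency is shown in \S4. In \S5 we evaluate the determinant in a strong magnetic field, where it reduces to $\det f$ of a matrix. This is used in \S6 to prove necessity. Photon lines are added in \S7.

\section{Determinants and reflection}

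It is useful to allow a scalar potential besides the gauge field. A \emph{configuration} is a pair $c=(A,V)$ of smooth real fields with $V$ bounded. We write $D=\partial-iA$ and
\[
H_c=\Delta_A+V,\qquad R_c(z)=(H_c-z)^{-1}. \tag{7}
\]
The operator $H_c$ is essentially self-adjoint on test functions \cite{cfks}. The mirror image $\theta c$ is obtained by reflecting the arguments and changing the sign of the time component of $A$. A \emph{background} is a configuration with $\theta c=c$. A \emph{source} is a configuration with compact support in $t>0$.

For a background $c$ and two sources $a,b$ put
\[
{\cal D}(z)=R_{c+\theta a+b}-R_{c+\theta a}-R_{c+b}+R_c . \tag{8}
\]
If the four spectra lie in $(-\delta,\infty)$, we define
\[
W_c(a,b)=\frac1{2\pi i}\int_{\cal C}L(z)\,\Tr{\cal D}(z)\,dz , \tag{9}
\]
where $\cal C$ is the boundary of $\Sigma$, run with $\Sigma$ on its right. The function $W_c$ is real and symmetric. It is the sum of the one-loop diagrams which contain both sources, so that
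\[
Z[\theta A+B]=Z[A]\,Z[B]\,e^{-W_0(A,B)} .
\]
We show below that $W$ is finite. All local counterterms go into the positive factors $Z[A]$ and $Z[B]$, which do not affect (5). We call a kernel \emph{positive} if all its finite matrices are positive semidefinite. The precise meaning of (5) is then that $e^{-W_0}$ is a positive kernel on the sources with $V=0$.

Let $1_\pm$ be the projections on $\pm t>0$, and let $\|T\|_p^p$ be the sum of the $p$-th powers of the singular values of $T$.

\medskip\noindent\textbf{Lemma 1.} \emph{Suppose that the potentials are bounded by $M$, and that $z$ is at distance at least $\kappa(1+|z|)$ from the spectra. Let $\sigma$ be bounded, with compact support in $t>0$. Then for every $N$
\[
\|{\cal D}(z)\|_{1/2}+\|\sigma R_c(z)1_-\|_1\le C(1+|z|)^{-N}. \tag{10}
\]
The constant depends only on $N$, $M$, $\kappa$, $\sigma$, and a compact subset of $t>0$ containing the sources.}
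\medskip

\noindent\emph{Proof.} Let $H$ and $H'$ differ by the source $b$, and let $R,R'$ be their resolvents. For a smooth cutoff $\eta$,
\[
\eta R-R\eta=R[H,\eta]R,\qquad [H,\eta]=-D\cdot(\partial\eta)-(\partial\eta)\cdot D. \tag{11}
\]
Choose $\eta_1,\dots,\eta_r$ with compact support in $t>0$, such that $\eta_1=1$ near the support of $b$ and $\eta_{j+1}=1$ near the support of $\eta_j$. Put $C_j=[H,\eta_j]$. We have $(H'-H)(1-\eta_1)=0$, $C_j=C_j\eta_{j+1}$ and $\eta_j1_-=0$. Repeated use of (11) gives
\[
(R'-R)1_-=(R'-R)\,C_1R\,C_2R\cdots C_rR\,1_- . \tag{12}
\]
In the same way, $\sigma R1_-=\sigma RC_1R\cdots C_rR1_-$ if $\eta_1=1$ on the support of $\sigma$.

Let $Q=(H+1+M+|z|)^{-1/2}$, and define $Q'$ from $H'$. Then $\|D_\mu Q\|\le1$, and $R=Q{\cal B}Q$ with $\|{\cal B}\|\le C$. By the diamagnetic inequality, $Q$ is dominated pointwise by $(-\partial^2+1+|z|)^{-1/2}$. Pointwise domination preserves bounds on $\|\cdot\|_p$ for even integer $p$, and $\|g(x)h(-i\partial)\|_p\le C\|g\|_{L^p}\|h\|_{L^p}$ for $p\ge2$ (ref.\cite{simon}, Theorems 2.13 and 4.1). With $p=2d$ we get
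\[
\|QC_jQ\|_{2d}+\|Q'C_jQ\|_{2d}\le C(1+|z|)^{-1/4}. \tag{13}
\]
By H\"older's inequality, a product of $r\ge4d$ such factors has $\|\cdot\|_{1/2}\le C(1+|z|)^{-r/4}$. Now ${\cal D}1_-$ is a difference of two expressions (12), and ${\cal D}1_+$ is treated by reflection. Since $\|T\|_1\le\|T\|_{1/2}$, this proves (10). $\square$
\medskip

The lemma has two immediate consequences.

First, the integral (9) converges. If $L$ is a polynomial, the contour can be closed outside $\Sigma$ and the result is zero. So polynomial terms in $L$ do not contribute to $W$.

Second, $W$ is real analytic when the sources vary in a finite dimensional space, as long as the spectra stay in $(-\delta,\infty)$. Indeed, a small complex change of the sources adds to $H$ an operator $v$ with $\|QvQ\|$ small, uniformly on $\cal C$. This replaces $\cal B$ by ${\cal B}(1+QvQ{\cal B})^{-1}$ and does not change the $C_j$.

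\section{Limits and continuation}

\noindent\textbf{Lemma 2.} \emph{Let $c_n,a_n,b_n$ have uniformly bounded potentials, and gauge fields uniformly bounded on compact sets. Let the sources stay in one compact subset of $t>0$. Suppose that each of the four operators in (8), applied to any test function, converges weakly in $L^2$ to the corresponding expression for $c,a,b$. Suppose also that all the spectra lie in $[-\delta',\infty)$, with $\delta'<\delta$. Then $W_{c_n}(a_n,b_n)\to W_c(a,b)$.}
\medskip

\noindent\emph{Proof.} Fix $z\in\cal C$, and let $H_n$ be one of the four sequences, with limit $H$. Let $g_n\to g$ weakly, and put $u_n=R_ng_n$. Both $u_n$ and $D_nu_n$ are bounded in $L^2$. By Rellich's theorem, any subsequence has a further subsequence converging in $L^2_{\rm loc}$ to some $u\in L^2$. For a test function $\phi$ we may pass to the limit in
\[
\langle(H_n-\bar z)\phi,u_n\rangle=\langle\phi,g_n\rangle .
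\]
This gives $u=Rg$, by essential self-adjointness. Likewise $Rg_n\to Rg$ in $L^2_{\rm loc}$. As the sequence $g_n$ was arbitrary, $\|\chi(R_n-R)\|\to0$ for every cutoff $\chi$ with compact support.

Take $\chi_\rho(x)=\chi(x/\rho)$, with $\chi=1$ near the origin. For large $\rho$, eq.(11) gives
\[
(1-\chi_\rho)R'C_1=-R'[H',\chi_\rho]R'C_1 ,
\]
and similarly for $R$. With (12), this shows that $\|(1-\chi_\rho){\cal D}_n\|\le C/\rho$ uniformly in $n$, and the same bound holds for $\cal D$. Hence ${\cal D}_n\to\cal D$ in operator norm. Since $\|T\|_1^2\le\|T\|\,\|T\|_{1/2}$, Lemma 1 gives convergence in trace norm. It also provides the bound needed for dominated convergence in (9). $\square$
\medskip

The next fact is classical. We include its proof for completeness.

\medskip\noindent\textbf{Lemma 3.} \emph{Let $\Omega\subset\mathbb R^k$ be open and convex, let $u_0\in\Omega$, and let $K$ be real analytic on $\Omega\times\Omega$. Then $K$ is a positive kernel if and only if its Taylor matrix
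\[
K_{IJ}=\frac{\partial_u^I\partial_{u'}^JK(u_0,u_0)}{I!\,J!}
\]
is positive. In particular, positivity near one point implies positivity on $\Omega$.}
\medskip

\noindent\emph{Proof.} Derivatives are limits of differences, so a positive kernel has a positive Taylor matrix. Conversely, write $K_{IJ}=\langle\psi_I,\psi_J\rangle$ with vectors in a Hilbert space. By Cauchy's estimates for $K_{II}$, the series $\Psi(u)=\sum_I\psi_I(u-u_0)^I$ converges near $u_0$, and there $K(u,u')=\langle\Psi(u),\Psi(u')\rangle$. If $\Psi$ is expanded about another point, the Gram matrix of its coefficients is the Taylor matrix of $K$ at that point. The radius of convergence is therefore bounded below along any compact segment in $\Omega$. So $\Psi$ continues along every segment from $u_0$, and the identity for $K$ continues with it. $\square$

\section{Second order modes}

We now prove that (6) implies unitarity. Consider first $f=1+z/\mu$. Differentiating (9) in $\mu$ and closing the contour outside $\Sigma$, we find
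\[
W_0(A,B)=-\int_\mu^\infty\Tr{\cal D}(-\lambda)\,d\lambda .
\]
Let $A$ and $B$ be small elements of a finite dimensional space. Put
\[
G=(-\partial^2+\lambda)^{-1},\qquad v_-=\Delta_{\theta A}-\Delta_0,\qquad v_+=\Delta_B-\Delta_0 .
\]
The Born series shows that $\Tr{\cal D}(-\lambda)$ is the $\lambda$-derivative of
\[
\sum_{j\ge2}\frac{(-1)^{j-1}}j\,{\sum}'\,\Tr(Gv_1\cdots Gv_j).
\]
The primed sum runs over the words in $v_+$ and $v_-$ which contain both letters. Each word has a factor $G$ joining the two supports, so the traces exist and vanish as $\lambda\to\infty$. We collect consecutive equal letters into $\tau_\pm=v_\pm(1+Gv_\pm)^{-1}$ and obtain, at $\lambda=\mu$,
\[
W_0(A,B)=\Tr\log(1-G\tau_-G\tau_+). \tag{14}
\]
This is the scattering formula familiar from the Casimir effect \cite{kk}.

Let $\omega=(\mu-\vec\partial^{\,2})^{1/2}$ act on $L^2(\mathbb R^{d-1})$, and put $(Eh)(t)=(2\omega)^{-1/2}e^{-\omega t}h$ for $t>0$. Then $1_+G1_-=E(\theta E)^*$. The operator $T_B=E^*\tau_+E$ is self-adjoint and small. It is of trace class because $E$ is smoothing on the support of $B$. Eq.(14) becomes
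\[
e^{-W_0(A,B)}=\det(1-T_AT_B)^{-1}=\sum_{r\ge0}\Tr\bigl[{\rm Sym}^r(T_A)\,{\rm Sym}^r(T_B)\bigr]. \tag{15}
\]
Each term is a Hilbert--Schmidt scalar product, so the kernel is positive. Lemma 3 removes the restriction to small fields.

For the general function (6), the zeros lie outside $\Sigma$, and on $\Sigma$
\[
|\log(1+z/\mu_s)-z/\mu_s|\le C|z|^2/\mu_s^2 .
\]
We may therefore integrate term by term in (9), and the linear terms drop out. Thus $e^{-W_0}$ is the product of the kernels (15) for all the $\mu_s$. Products and limits of positive kernels are positive, so eq.(2) is unitary.

\section{Lowest Landau level}

We return to an arbitrary $f$ satisfying (4), and evaluate $W$ in one particular background. Put $\zeta=x_1+ix_2$, and let $y=(t,x_3,\dots,x_{d-1})$. Choose a smooth well $U(y)\le0$ with compact support, even in $t$ and zero near $t=0$. Fix its depth so that the lowest eigenvalue of $-\partial_y^2+U$ is $-2$. This eigenvalue is isolated and simple, and its eigenfunction $\psi(y)$ is positive and even in $t$. The background is
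\[
c_*=(A_*,U),\qquad A_*=x_1\,dx_2-x_2\,dx_1 . \tag{16}
\]
The Landau levels in the $\zeta$ plane are $2,6,10,\dots$. Hence $H_*=H_{c_*}$ is nonnegative, and $0$ is an isolated point of its spectrum. An orthonormal basis of zero modes is
\[
\phi_j=\frac{\zeta^j}{\sqrt{\pi j!}}\,e^{-|\zeta|^2/2}\,\psi(y),\qquad j=0,1,2,\dots \tag{17}
\]
Let $\Pi$ be the projection on them.

Take two small sources $\sigma,\sigma'$ which are pure potentials. The operators $X=\Pi\sigma\Pi$ and $Y=\Pi\sigma'\Pi$ are of trace class. As the zero modes are even in $t$, we also have $X=\Pi(\theta\sigma)\Pi$. Denote by $W^{(\ell)}$ the functional (9) for the function $f(\ell z)$. We claim that
\[
\lim_{\ell\to\infty}W^{(\ell)}_{c_*}(\sigma/\ell,\sigma'/\ell)=\Tr\bigl[L(X+Y)-L(X)-L(Y)\bigr]. \tag{18}
\]

After rescaling $z$, the left hand side is given by (9) with $H_c$ replaced by $\ell H_*$ and with the sources $\sigma,\sigma'$. Write
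\[
R_\ell(z)=(\ell H_*-z)^{-1}=-\frac\Pi z+\frac1\ell\,\tilde R\Bigl(\frac z\ell\Bigr),\qquad \tilde R(w)=(1-\Pi)(H_*-w)^{-1}.
\]
For $w\in{\cal C}/\ell$ outside a fixed small disc around $0$, Lemma 1 applies to $(H_*-w)^{-1}$ and gives
\[
\|\sigma'\tilde R(w)\,\theta\sigma\|_1\le C/(1+|w|).
\]
The function $\tilde R$ is holomorphic near $0$, so Cauchy's formula on a slightly larger circle extends this bound to the disc. The same bound holds for $\|\tilde R(w)\|$ by the spectral theorem. Thus, for $z\in\cal C$ and $\ell\ge1$,
\[
\|R_\ell+\Pi/z\|+\|\sigma'(R_\ell+\Pi/z)\,\theta\sigma\|_1\le\frac C{\ell+|z|}. \tag{19}
\]
Taking adjoints gives the bound with the two potentials exchanged.

Now expand
\[
\Tr{\cal D}(z)=\sum_{j\ge2}(-1)^j\,{\sum}'\,\Tr(R_\ell\sigma_1R_\ell\cdots\sigma_jR_\ell), \tag{20}
\]
where the words contain both $\theta\sigma$ and $\sigma'$. In each word one resolvent stands between two different letters. We estimate that factor in trace norm and all the others in operator norm. For small potentials the series converges geometrically, and it is bounded by $C(1+|z|)^{-3}$ uniformly in $\ell$.

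Since $\gamma<2$, we may pass to the limit under the integral (9). By (19), this replaces every $R_\ell$ by $-\Pi/z$. The result is the Born series for the operators $X+Y$, $X$, $Y$ and $0$ on the range of $\Pi$. Cauchy's formula then gives (18).

\section{General proof}

Assume that eq.(2) is unitary. We will show that positivity survives up to the limit (18), and then deduce (6).

\subsection*{a) Scalar potentials}

Call a source $b=(A,V)$ \emph{admissible} if, for some $\delta'<\delta$ and all $u$ in the Sobolev space $H^1(t>0)$,
\[
\int_{t>0}\bigl(|Du|^2+V|u|^2\bigr)\ge-\delta'\int_{t>0}|u|^2 . \tag{21}
\]
By even extension of $u$, this holds exactly when the spectrum of $H_{\theta b+b}$ lies in $(-\delta,\infty)$. Adding the inequalities for the two half spaces shows that $W_0(a,b)$ is defined for any two admissible sources.

A rapidly oscillating field produces an effective potential, as in Kapitza's pendulum. Let $g$ be a real test function supported in $t>0$, and put
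\[
A_n=A+\sqrt2\,g\cos(nx_1)\,dx_2 . \tag{22}
\]
Then $A_n\to A$, $\partial\cdot A_n\to\partial\cdot A$ and $A_n^2\to A^2+g^2$, all weakly and boundedly. Lemma 2 shows that $e^{-W_0}$ is positive on the sources $(A,g^2)$.

Fix $A$ and a finite dimensional space ${\cal E}_0$ of potentials with compact support in $t>0$. Let $h$ be a real test function in $t>0$ which equals $1$ on all their supports, and let $\cal E$ be spanned by ${\cal E}_0$ and $h^2$. Every element of $\cal E$ near $h^2$ is a square, because
\[
\lambda h^2+V=\bigl(h\sqrt{\lambda+V}\,\bigr)^2,\qquad V\in{\cal E}_0 .
\]
The $V\in\cal E$ for which $(A,V)$ is admissible form an open convex set containing $h^2$. By Lemma 3, $e^{-W_0}$ is positive on this whole set. It is therefore positive on all admissible sources with the given $A$, whatever the sign of $V$.

Let $b$ be admissible, and let $\sigma,\sigma'$ be potentials such that $b+\sigma$ and $b+\sigma'$ are admissible. Directly from (8),
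\[
\begin{aligned}
W_{\theta b+b}(\sigma,\sigma')={}&W_0(b+\sigma,b+\sigma')-W_0(b+\sigma,b)\\
&-W_0(b,b+\sigma')+W_0(b,b).
\end{aligned}\tag{23}
\]
The last three terms multiply $e^{-W}$ by a positive factor of the form $F(\sigma)F(\sigma')$. So $e^{-W_{\theta b+b}(\sigma,\sigma')}$ is a positive kernel.

\subsection*{b) The magnetic background}

We now approximate (16) by backgrounds of the form $\theta b+b$. Let $0\le\chi\le1$ be a smooth radial cutoff, equal to $1$ up to radius $1$ and to $0$ beyond radius $2$. Put
\[
V_n=\chi(x/n)\,U,\qquad \tilde A_n=\chi(x/4n)\,A_*,\qquad A_n=\bigl(1-\chi(t/\epsilon_n)\bigr)\tilde A_n . \tag{24}
\]
The background $c_n=(A_n,V_n)$ has compact support and vanishes near $t=0$. Hence $c_n=\theta b_n+b_n$ for a source $b_n$.

To bound its spectrum, take a smooth partition $j_1^2+j_2^2=1$, with $j_1=1$ for $|x|\le2n$, $j_1=0$ for $|x|\ge4n$, and gradients of order $1/n$. The IMS localization formula \cite{cfks} gives
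\[
\Delta_{\tilde A_n}+V_n\ge j_1(\Delta_{A_*}+V_n)j_1+j_2\Delta_{\tilde A_n}j_2-C/n^2\ge-C/n^2 .
\]
In the last step we used $V_n\ge U$ and $H_*\ge0$. Next, by the H\"older, Sobolev and diamagnetic inequalities,
\[
\|(A_n-\tilde A_n)u\|\le C\|A_n-\tilde A_n\|_{L^d}\,\|(\partial-i\tilde A_n)u\| .
\]
Choose $\epsilon_n\to0$ so fast that the factor in front of the last norm is at most $1/n$. Then
\[
H_{c_n}\ge(1-1/n)^2\Delta_{\tilde A_n}+V_n\ge-C/n .
\]
So $b_n+\sigma$ is admissible for large $n$ whenever $|\sigma|<\delta/4$.

The fields $A_n$ have zero divergence, and $c_n\to c_*$ almost everywhere, boundedly on compact sets. Lemma 2 and part a) show that $e^{-W_{c_*}(\sigma,\sigma')}$ is positive for $|\sigma|,|\sigma'|<\delta/4$.

The dilation $A(x)\to\sqrt\ell\,A(\sqrt\ell\,x)$ preserves the set of sources, and turns $\Delta_A$ into an operator unitarily equivalent to $\ell\Delta_A$. Hence $f(\ell z)$ is unitary together with $f(z)$. We apply the conclusion just reached to $f(\ell z)$, for which $\delta$ becomes $\delta/\ell$, and use (18). It follows that
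\[
K(X,Y)=\exp\bigl(-\Tr L(X+Y)\bigr) \tag{25}
\]
is a positive kernel on the operators $\Pi\sigma\Pi$ with $\sigma$ small.

\subsection*{c) Reduction to matrices}

The operators $\Pi\sigma\Pi$ are dense, in trace norm, among the self-adjoint trace class operators on the range of $\Pi$. To see this, let $S$ be bounded and self-adjoint on that range, with $\Tr(S\,\Pi\sigma\Pi)=0$ for every $\sigma$. By (17),
\[
\sum_{i,j}\frac{S_{ij}\,\zeta^i\bar\zeta^{\,j}}{\sqrt{i!\,j!}}=0\qquad\text{for all }\zeta ,
\]
so $S=0$. Density follows from the Hahn--Banach theorem.

Given $X_1,\dots,X_r$ of the form $\Pi\sigma\Pi$, the Taylor matrix at $0$ of the kernel $K(\sum u_iX_i,\sum u'_iX_i)$ is positive. Its entries are polynomials in traces of products of the $X_i$, so they are continuous in trace norm. We may therefore let the $X_i$ tend to a basis of the Hermitian $k\times k$ matrices, for any $k$.

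Define real numbers $p_j$ by $L(z)=-\sum_{j\ge1}p_j(-z)^j/j$. Define also a linear functional $\langle\cdot\rangle$ on the polynomials in a Hermitian $k\times k$ matrix $\Phi$, through the formal series
\[
\bigl\langle e^{\Tr X\Phi}\bigr\rangle=e^{-\Tr L(-X)}=\exp\sum_{j\ge1}\frac{p_j}j\Tr X^j .
\]
Positivity of the Taylor matrix of (25) says that
\[
\bigl\langle\,|q(\Phi)|^2\bigr\rangle\ge0 \tag{26}
\]
for every polynomial $q$ in the entries of $\Phi$. Expanding the exponential gives the moments:
\[
\langle\Phi_{a_1b_1}\cdots\Phi_{a_rb_r}\rangle=\sum_{\pi\in S_r}p_\pi\prod_{l=1}^r\delta_{b_l,\,a_{\pi(l)}} . \tag{27}
\]
Here $p_\pi$ is the product, over the cycles of $\pi$, of $p_j$ with $j$ the length of the cycle.

\subsection*{d) The masses}

The remaining problem is a formal power series version of the classification of Schoenberg, Pickrell, and Olshanski and Vershik \cite{sch,pick,ov}. The large $k$ limit below is borrowed from ref.\cite{ov}. We only need two choices of polynomials in (26).

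The first choice shows that the masses are real. When (27) is applied to $\Tr\Phi^r$, exactly one permutation gives the highest power $k^r$, and it is an $r$-cycle. Thus
\[
\lim_{k\to\infty}\langle\Tr(\Phi/k)^r\rangle=p_r .
\]
Let $P(x)=\sum_{i\ge1}\xi_ix^i$ be a real polynomial. The trace $\Tr P(\Phi/k)^2$ is the sum of the squared moduli of the entries of $P(\Phi/k)$. So (26) gives
\[
\sum_{i,j\ge1}\xi_i\,\xi_j\,p_{i+j}\ge0 . \tag{28}
\]
By Hamburger's theorem, $p_{j+2}=\int\lambda^j\,d\nu(\lambda)$ for $j\ge0$, with $\nu$ a finite positive measure on $\mathbb R$. Its support is compact because $L$ is holomorphic at $0$. Summing the series,
\[
L'(z)=p_1-z\int\frac{d\nu(\lambda)}{1+\lambda z}. \tag{29}
\]
This continues $L$ to the upper and lower half planes. Together with (4), it shows that $f$ is holomorphic and free of zeros in the complement of $(-\infty,-\delta]$.

The second choice shows that the masses are discrete. Take $k=2r$, and let $q$ be the minor of $\Phi$ with rows $1,\dots,r$ and columns $r+1,\dots,2r$. Then
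\[
|q|^2=\sum_{\rho,\rho'\in S_r}{\rm sgn}(\rho\rho')\prod_{i=1}^r\Phi_{i,\,r+\rho(i)}\,\Phi_{r+i,\,\rho'(i)} .
\]
In each term all the row indices are different, so only one permutation contributes to (27). Its cycles are twice as long as those of $\rho'\rho$. Therefore $\langle|q|^2\rangle$ is $(r!)^2$ times the coefficient of $w^r$ in
\[
g(w)=\exp\sum_{j\ge1}(-1)^{j-1}\frac{p_{2j}}j\,w^j=f(i\sqrt w)\,f(-i\sqrt w). \tag{30}
\]
By (26), all the Taylor coefficients of $g$ are nonnegative.

Pringsheim's theorem states that such a series, if its radius of convergence is finite, is singular at the positive end of its interval of convergence. But (29) shows that $g$ is regular on the whole positive axis. Hence $g$ is entire. The identity
\[
f(z)=g(-z^2)/f(-z)
\]
now continues $f$ to ${\rm Re}\,z<\delta$. So $f$ is entire, and its zeros $-\mu_s$ lie in $(-\infty,-\delta]$.

It follows that $L'=f'/f$ is meromorphic, and that its residues are the multiplicities of the zeros. Stieltjes inversion of (29) gives
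\[
\nu=\nu_0\,\delta_0+\sum_s\mu_s^{-2}\,\delta_{1/\mu_s},\qquad\nu_0\ge0,
\]
where each zero is repeated according to its multiplicity. In particular $\sum\mu_s^{-2}<\infty$, and
\[
L(z)=p_1z-\frac{\nu_0}2z^2+\sum_s\Bigl[\log\Bigl(1+\frac z{\mu_s}\Bigr)-\frac z{\mu_s}\Bigr]. \tag{31}
\]
Each bracket is negative for $z>0$, so the bound (4) forces $\nu_0=0$. This is eq.(6), with $\alpha=p_1$.

Finally, suppose that $|L(x)|\le C\log(2+x)$. By (31), $L'(x)$ decreases to $p_1-\sum\mu_s^{-1}$ as $x\to\infty$. This limit must be zero, so $L(x)=\sum_s\log(1+x/\mu_s)$. The logarithmic bound leaves only finitely many terms, and $f$ is a polynomial. The theorem is proved.

\section{Photon lines and renormalization}

So far $A$ has been an external field. We now integrate over it with the action $S[A]=\int F_{\mu\nu}F_{\mu\nu}/4e^2$.

Photon exchange cannot repair a violation of (5) in perturbation theory. For a source $B$, the observable
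\[
{\cal O}_B=\exp\bigl(S[A]-S[A-B]\bigr)
\]
is gauge invariant and depends only on the field strength in $t>0$. Its reflection is ${\cal O}_{\theta B}$. A shift of the integration variable gives
\[
\langle{\cal O}_{\theta B'}\,{\cal O}_B\rangle=\Bigl\langle\frac{Z[A+\theta B'+B]}{Z[A]}\Bigr\rangle=Z[\theta B'+B]+O(e^2). \tag{32}
\]
If $f$ is not of the form (6), Lemma 3 shows that a finite block of the Taylor matrix of the leading term is not positive. The Taylor coefficients of ${\cal O}_B$ are polynomials in the smeared field strength. So one such polynomial creates a state whose norm is negative at the leading order in $e$.

Now let $f(z)=\prod_{s=1}^n(1+z/\mu_s)$ with $\mu_s>0$. On a finite lattice the determinant factorizes exactly. The measure for the gauge field is then that of $n$ ordinary scalars, which is reflection positive at every coupling with Wilson's action \cite{ose}.

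In four continuum dimensions, scalar electrodynamics needs a quartic counterterm at order $e^4$. The Lagrangian of ref.\cite{bor} has no term that can supply it. The missing term can be included, without spoiling the factorization, by means of a real auxiliary field $\sigma$:
\[
{\cal L}=\frac1{4e^2}F_{\mu\nu}F_{\mu\nu}+\frac{\sigma^2}{4\lambda}+\bar\varphi\,f(\Delta_A+i\sigma)\,\varphi . \tag{33}
\]
The factors $\Delta_A+i\sigma+\mu_s$ commute, so in dimensional regularization the determinant factorizes at each order. We represent each factor by a field $\varphi_s$ and integrate over $\sigma$. The Green functions of $F_{\mu\nu}$ are then those of
\[
\tilde{\cal L}=\frac1{4e^2}F_{\mu\nu}F_{\mu\nu}+\sum_s\bar\varphi_s(\Delta_A+\mu_s)\varphi_s+\lambda\Bigl(\sum_s\bar\varphi_s\varphi_s\Bigr)^2 . \tag{34}
\]
This is ordinary scalar electrodynamics, with a $U(n)$ symmetry broken only by the masses.

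In minimal subtraction the counterterms are polynomial in the squared masses \cite{collins}. By symmetry and dimension, they amount to a common rescaling of the $\varphi_s$, changes of $e$ and $\lambda$, and
\[
\mu_s\to Z\mu_s+Z'\sum_r\mu_r .
\]
The rescaling does not affect the Green functions of $F_{\mu\nu}$, and the other changes preserve the form (33). So the photon sector of (33) is renormalizable and unitary to all orders, for every $n$.

\section{Discussion}

The equivalence found in ref.\cite{bor} turns out to characterize unitarity. If the photon sector is reflection positive, then $\varphi$ acts on the photon exactly like a finite or countable set of ordinary charged scalars. Two separate conditions are responsible:

\medskip
a) \textbf{Reality} (eq.(28)). The masses are real and have positive weights.

\medskip
b) \textbf{Integrality} (eq.(30)). The weights are integers, so there is no continuum.
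\medskip

For odd $n\ge3$, eq.(1) corresponds to $f=1+(z/m^2)^n$. Here $p_2=0$ and $p_n=n/m^{2n}$, which contradicts the consequence $p_n^2\le p_2\,p_{2n-2}$ of (28). Thus these equations are not unitary in the sense of (5). The same is true of every polynomial with a pair of complex conjugate masses.

For $f=(1+z/m^2)^\beta$ with $\beta>0$, eq.(30) gives $g=(1+w/m^4)^\beta$. This has a negative coefficient unless $\beta$ is an integer. So the massive gauged unparticles of ref.\cite{cmt} fail even when they appear only in loops, although for $\beta<1$ their propagator has a positive spectral density.

The theorem also excludes every rational $f$ with a pole. Among the functions $(1+z/m^2)e^{h(z)}$ with $h$ entire which satisfy (4), it leaves only those with $h$ linear. On the other hand, any number of real ghosts, simple or multiple, is allowed. So are some equations of infinite order, such as $f=\sinh\sqrt z/\sqrt z$.

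The theorem holds as well for the fundamental representation of $SU(N)$, $N\ge3$. The arguments of \S2--\S4 apply to matrix valued $A$. For necessity, take $A$ along a generator with one eigenvalue $1$ and all the others equal to $q=-1/(N-1)$. A component of charge $q$ sees the configuration $(qA,q^2V)$, and adds its own term to $W$. In the background (16) its spectrum is bounded below by $2|q|-2q^2>0$. It has no zero modes, so its term vanishes in the limit (18).

Several cases are not covered. Assumption (4) excludes massless and tachyonic modes. In particular it excludes eq.(1) for even $n$, where the Euclidean integral over $\varphi$ diverges. We have not treated nonminimal couplings, or functions $L$ which grow like $|z|^2$ or faster after a polynomial is subtracted. For a dynamical photon, necessity has been established only in perturbation theory. Finally, condition (5) refers to the usual analytic continuation to real time. Prescriptions which give up that continuation, such as the one of ref.\cite{abcm}, are not ruled out by the theorem.

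\end{document}
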